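\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Forb}{Forb}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ind}{ind}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dP}{d_{\cP}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that the distance to a hereditary graph property is estimable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short entropy proof that the edit distance of a graph to a
hereditary property can be estimated from a random sample whose size is
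polynomial in the parameters of the Removal Lemma for that property. The proof
uses no regularity lemma, no counting lemma and no sampling theorem for
partition problems.
\end{abstract}

\maketitle

\section{Introduction and main results}

Graph property testing, which goes back to Goldreich, Goldwasser and
Ron~\cite{GGR}, asks what a small random piece of a large graph reveals about
the whole. This paper is about one such piece of information: the number of
edges that must be added or deleted to obtain a given hereditary property.

A \emph{hereditary property} is a class of finite simple graphs of the form
$\cP=\Forb(\cF)$, consisting of the graphs with no induced copy of any member of
a family~$\cF$. As in~\cite{HKLLS}, we assume that $\cP$ contains graphs of
every order. For graphs $\Gamma$ and $\Gamma'$ on the same $n$ vertices, put
\[
 d_1(\Gamma,\Gamma')=\frac{|E(\Gamma)\triangle E(\Gamma')|}{n^2}
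 \qquad\text{and}\qquad
 \dP(\Gamma)=\min\{d_1(\Gamma,\Gamma')\colon \Gamma'\in\cP,\ V(\Gamma')=V(\Gamma)\}.
\]
We call $\dP$ \emph{estimable} with \emph{sample complexity} $s=s(\eps)$ if
there is an algorithm with the following guarantee for all sufficiently large
graphs~$\Gamma$. Shown only the subgraph induced by a uniformly random set of
$s$ vertices, it returns a number within $\eps$ of $\dP(\Gamma)$ with
probability at least~$2/3$.

Bounds on $s$ are expressed through the following result of Alon and
Shapira~\cite{AS}. Write $\ind(F,\Gamma)$ for the proportion of maps
$V(F)\to V(\Gamma)$ that preserve both adjacency and non-adjacency.

\begin{lemma}[Induced Removal Lemma]\label{lem:removal}
Given a family $\cF$ and $\eps>0$, one can find integers $M\geq2$ and $n_0\geq1$
and a real $\delta\in(0,1]$ with this property: each graph $\Gamma$ with at
least $n_0$ vertices and $d_{\Forb(\cF)}(\Gamma)\geq\eps$ has
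$\ind(F,\Gamma)\geq\delta$ for some $F\in\cF$ on at most $M$ vertices.
\end{lemma}

By a theorem of Fischer and Newman~\cite{FN}, the distance to any testable
property is estimable. This covers hereditary properties, but the proof uses
Szemer\'edi's Regularity Lemma and loses at least a tower function. Hoppen,
Kohayakawa, Lang, Lefmann and Stagni~\cite[Theorem~1.2]{HKLLS} obtained the
sample complexity
\begin{equation}\label{eq:HKLLS}
 \exp\{\poly(\delta^{-M^2},M,\log n_0)\},
\end{equation}
where $M$, $\delta$ and $n_0$ come from Lemma~\ref{lem:removal} with
input~$\eps/2$. They combine the Frieze--Kannan Regularity Lemma with a counting
lemma and a sampling theorem for vertex partitions. Gishboliner, Kushnir and
Shapira~\cite{GKS} lowered the bound to $\exp\{\poly(M/\delta,\log n_0)\}$ by
working with strengthened Frieze--Kannan partitions. Recently, Carenini and
Seth~\cite{CS} showed that testing implies estimation with only polynomial loss,
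for all graph properties. They prove a counting lemma and a weak regularity
lemma adapted to the tester, use them to approximate the distance by the value
of a dense constraint satisfaction problem, and then invoke the subsampling
theorem of Bernasconi, Castiglioni, Celli, Farina and Malavolta~\cite{BCCFM}.

Our purpose is to prove the theorem of Hoppen et al.\ without any of these
tools. The argument gives it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\cP=\Forb(\cF)$ be a hereditary property, let $0<\eps\leq1$, and let $M$,
$\delta$ and $n_0$ satisfy Lemma~\ref{lem:removal} for $\cF$ and~$\eps/2$. Then
$\dP$ is estimable within $\eps$ with sample complexity
$s=O(M^{35}\delta^{-20})$, where the implied constant is absolute. The guarantee
holds for all graphs with at least $\max\{n_0,s^3\}$ vertices.
\end{theorem}

Smaller graphs can be read in full, so no input requires looking at more than
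$\max\{n_0,s^3\}$ vertices, which is within~\eqref{eq:HKLLS}. That a polynomial
loss suffices was first shown in~\cite{CS}. The contribution here is the proof,
and we have not tried to optimize the exponents. Besides
Lemma~\ref{lem:removal}, which defines the parameters, we use only basic
properties of entropy, the inequalities of Pinsker and McDiarmid, and Ramsey's
theorem.

Our estimate for $\dP(\Gamma)$ is the distance of the sample itself to~$\cP$.
The difficulty is to show that a cheap repair of the sample yields a cheap
repair of~$\Gamma$. Informally, we call the repaired sample \emph{liftable} if
some random graph on all of $V(\Gamma)$ looks almost the same on $M$ random
vertices. We first check that liftability makes the estimate accurate
(Theorem~\ref{thm:estimate}). We then show that liftability follows from
symmetry alone (Theorem~\ref{thm:lift}), by applying one pigeonhole argument
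three times.

The pigeonhole argument is the known one behind the pinning lemma and
correlation rounding, due to Montanari~\cite{Mon}, Barak, Raghavendra and
Steurer~\cite{BRS}, and Raghavendra and Tan~\cite{RT}. It has been applied to
dense constraint satisfaction problems~\cite{MR,YZ} and to finite de~Finetti
theorems~\cite{BH}. Our random graph is built from one global choice, one choice
per vertex and one choice per pair, as in the Aldous--Hoover representation of
exchangeable arrays~\cite{Ald,Hoo} (see~\cite{DTV} for finite arrays).
Tao~\cite{Tao} and Austin and Tao~\cite{AT} applied exchangeability to removal
lemmas and testing, describing a vertex, as we do, by its adjacencies to a set
of reference vertices. What we add is to run these ideas on the sampled vertices
jointly with their optimal repair, so that the resulting random graph lives on
$V(\Gamma)$ itself.

\section{Liftable samples}\label{sec:liftable}

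We regard a graph $\Gamma$ on $V$ as a symmetric function $V^2\to\{0,1\}$ that
vanishes on the diagonal. For a tuple $x=(x_i)_{i\in I}$ of vertices, possibly
with repetitions, $\Gamma[x]$ is the graph on $I$ given by
$\Gamma[x](i,j)=\Gamma(x_i,x_j)$. All our random variables take finitely many
values. The \emph{total variation distance} between two of them is
$\dtv(X,Y)=\max_{\mathcal E}|\PP(X\in\mathcal E)-\PP(Y\in\mathcal E)|$. It
satisfies the triangle inequality, and it does not increase when the same
randomized procedure is applied to $X$ and to~$Y$.

An \emph{$s$-sample} of a finite set $V$ is a random pair $(x,H)$, where $x$ is
uniform in $V^s$ and $H$ is a graph on $[s]=\{1,\dots,s\}$ that may depend on
$x$ in any way. It is \emph{exchangeable} if its distribution is unchanged when
a fixed permutation of $[s]$ is applied both to the coordinates of $x$ and to
the vertices of~$H$.

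\begin{definition}\label{def:lift}
Let $2\leq M\leq s$ and let $T$ consist of the last $M$ elements of~$[s]$. An
$s$-sample $(x,H)$ of $V$ is \emph{$(M,\eta)$-liftable} if there is a random
graph $G$ on $V$ such that
\[
 \dtv\bigl((x_T,H[T]),\,(y,G[y])\bigr)\leq\eta,
\]
where $x_T=(x_i)_{i\in T}$, and $y$ is uniform in $V^T$ and independent of~$G$.
\end{definition}

For the rest of this section, let $\cP$, $\eps$, $M$, $\delta$ and $n_0$ be as
in Theorem~\ref{thm:main}, and put
\begin{equation}\label{eq:parameters}
 \eta=\eps\delta/8\qquad\text{and}\qquad s=\lceil M^{15}(4/\eta)^{10}\rceil.
\end{equation}
Let $\Gamma$ be a graph on a set $V$ of $n\geq\max\{n_0,s^3\}$ vertices. The
\emph{repaired sample} of $\Gamma$ is the $s$-sample $(x,H)$ in which, given
$x$, the graph $H$ is uniform among the members of $\cP$ on $[s]$ that are
closest to~$\Gamma[x]$. It is exchangeable because $\cP$ is closed under
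isomorphism. Note that $x$ has a repeated entry with probability at most
$s^2/n\leq1/s\leq\eta$.

\begin{lemma}\label{lem:mean}
If the repaired sample of $\Gamma$ is $(M,\eta)$-liftable, then
$\mu=\EE\,\dP(\Gamma[x])$ satisfies $|\mu-\dP(\Gamma)|\leq3\eps/4$.
\end{lemma}

We postpone the proof and first deduce that our estimate is accurate.

\begin{theorem}\label{thm:estimate}
Suppose that the repaired sample of $\Gamma$ is $(M,\eta)$-liftable, and let $X$
be a uniformly random $s$-element subset of~$V$. Then
$|\dP(\Gamma[X])-\dP(\Gamma)|\leq\eps$ with probability at least~$2/3$.
\end{theorem}

\begin{proof}
McDiarmid's inequality~\cite{McD} states that a function of $s$ independent
variables, each of which can change its value by at most $1/s$, deviates from
its mean by more than $t$ with probability at most $2e^{-2t^2s}$. Changing one
coordinate of $x$ affects fewer than $s$ pairs of $\Gamma[x]$, so this applies
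to $\dP(\Gamma[x])$. With Lemma~\ref{lem:mean} and $t=\eps/4$ we get
\[
 \PP\bigl(|\dP(\Gamma[x])-\dP(\Gamma)|>\eps\bigr)\leq2e^{-\eps^2s/8}\leq1/6.
\]
Conditioning on $x$ having distinct entries at most doubles this probability,
and makes the set of entries uniform.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Let $\Gamma^*\in\cP$ be closest to~$\Gamma$. If $x$ has distinct entries, then
$\Gamma^*[x]\in\cP$. Hence
\[
 \mu\leq\EE\,d_1(\Gamma[x],\Gamma^*[x])+\eta\leq\dP(\Gamma)+\eta .
\]

For the other direction, take $G$ and $y$ from Definition~\ref{def:lift}, and
fix distinct $i,j\in T$. Let $p=\PP(H(i,j)\neq\Gamma(x_i,x_j))$. Exchangeability
gives $\mu=\binom s2p/s^2\geq(p-\eta)/2$, and so
\[
 \EE\,d_1(\Gamma,G)=\tfrac12\PP\bigl(G(y_i,y_j)\neq\Gamma(y_i,y_j)\bigr)
 \leq\tfrac12(p+\eta)\leq\mu+\eta .
\]
Since $H[T]$ always lies in $\cP$, we also have $\PP(G[y]\notin\cP)\leq\eta$. On
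the other hand, for each outcome of $G$ with $\dP(G)\geq\eps/2$,
Lemma~\ref{lem:removal} shows that $G[y]\notin\cP$ with probability at least
$\delta$ over the choice of~$y$. Thus
$\PP(\dP(G)\geq\eps/2)\leq\eta/\delta=\eps/8$, and the triangle inequality
yields
\[
 \dP(\Gamma)\leq\EE\,d_1(\Gamma,G)+\EE\,\dP(G)
 \leq\mu+\eta+\frac\eps2+\frac\eps8\leq\mu+\frac{3\eps}4.\qedhere
\]
\end{proof}

The next lemma serves only to remove $\eps$ from the final bound. It is a
variant of \cite[Proposition~1.7]{GKS}, which also rests on Ramsey's theorem and
a blow-up.

\begin{lemma}\label{lem:eps}
If some $F\in\cF$ has $f\leq M$ vertices, then $\eps\geq\delta/M^2$.
\end{lemma}

\begin{proof}
By Ramsey's theorem, $\cP$ contains all edgeless graphs or all complete graphs.
Accordingly, every member of $\cF$ has an edge (respectively, a non-edge).
Suppose that $\eps M^2<\delta$, let $m\geq n_0$ be large and put
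$t=\lceil m\sqrt{\eps/2}\,\rceil$, so that $(ft/m)^2+1/m<\delta\leq1$. In the
edgeless (respectively, complete) graph on $m$ vertices, choose $f$ disjoint
sets of size $t$, and alter the pairs between them so that all $t^f$
transversals induce~$F$. Call the result~$J$. A pair lies in at most $t^{f-2}$
transversals, so $\dP(J)\geq t^2/m^2\geq\eps/2$. However, by looking at a single
edge (respectively, non-edge) of any $F'\in\cF$, we see that
$\ind(F',J)\leq(ft/m)^2+1/m<\delta$. This contradicts Lemma~\ref{lem:removal}.
\end{proof}

\section{Exchangeable samples are liftable}\label{sec:exchangeable}

We write $h(X\mid W)$ for conditional Shannon entropy, with natural logarithms.
We use the chain rule, the fact that further conditioning cannot increase
entropy, and the bounds $0\leq h(X\mid W)\leq r$, valid when each value of $W$
leaves at most $2^r$ possibilities for~$X$. We also use Pinsker's inequality:
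distributions $p$ and $q$ are at total variation distance at most $\sqrt{D/2}$,
where $D=\sum_\omega p(\omega)\log(p(\omega)/q(\omega))$. All of these can be
found in~\cite{CT}.

The following standard estimate from correlation rounding tells us when several
variables can be redrawn independently, each from partial information, with
little effect on their joint distribution.

\begin{lemma}\label{lem:redraw}
Let $W,X_1,\dots,X_m$ be random variables and let $W_1,\dots,W_m$ be functions
of~$W$. Suppose that
\[
 h(X_e\mid W_e)-h\bigl(X_e\mid W,(X_f)_{f\neq e}\bigr)\leq\theta
 \qquad\text{for all }e\in[m].
\]
Given $W$, draw $X'_1,\dots,X'_m$ independently, with $X'_e$ following the
conditional distribution of $X_e$ given~$W_e$. Then
$\dtv\bigl((W,X_1,\dots,X_m),(W,X'_1,\dots,X'_m)\bigr)\leq\sqrt{m\theta/2}$.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the distributions of the two tuples. Then
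$q(w,\xi)=\PP(W=w)\prod_e\PP(X_e=\xi_e\mid W_e=w_e)$, which is positive wherever
$p$ is. By the chain rule,
\begin{align*}
 \sum_{w,\xi}p(w,\xi)\log\frac{p(w,\xi)}{q(w,\xi)}
 &=\sum_{e}h(X_e\mid W_e)-h(X_1,\dots,X_m\mid W)\\
 &=\sum_{e}\bigl(h(X_e\mid W_e)-h(X_e\mid W,X_1,\dots,X_{e-1})\bigr)\leq m\theta .
\end{align*}
Now apply Pinsker's inequality.
\end{proof}

The hypothesis of Lemma~\ref{lem:redraw} will come from the pigeonhole
principle.

\begin{fact}\label{fact:pigeon}
Let $r,L\geq1$ and $0\leq d\leq M$ be integers, and let
$g\colon\{t_0,\dots,t_0+rML\}\to[0,r]$. Then $g(t)-g(t+d)\leq1/L$ for some $t$
such that $t$ and $t+d$ lie in the domain of~$g$.
\end{fact}

\begin{proof}
The $rL$ differences at $t=t_0,\,t_0+d,\dots,t_0+(rL-1)d$ have sum at most~$r$.
\end{proof}

We can now prove the main result of this section, in which no graph property
appears.

\begin{theorem}\label{thm:lift}
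Let $M\geq2$, $0<\eta\leq1$, $s\geq M^{15}(4/\eta)^{10}$ and $|V|\geq M^2/\eta$.
Then every exchangeable $s$-sample $(x,H)$ of $V$ is $(M,\eta)$-liftable.
\end{theorem}

\begin{proof}
Put $L=\lceil9M^2/\eta^2\rceil$ and $k=ML\leq10M^3/\eta^2$, so that $s\geq3k^5$.
For $U\subseteq[s]$ write $Z_U=(x_U,H[U])$, and abbreviate $U\cup\{i\}$ to
$U+i$. Throughout, $i$ and $j$ denote distinct elements of~$T$.

\smallskip\noindent\emph{Three reference sets.}
We choose integers $0\leq a\leq b\leq c$ in turn, and write $A=[a]$, $B=[b]$ and
$C=[c]$. Once $a$ is chosen, let $N_i\subseteq A$ be the set of neighbours of
$i$ in $H$ that lie in~$A$. Thus $Z_{A+i}$ carries the same information as
$(Z_A,x_i,N_i)$. Consider
\begin{align*}
 g_2(t)&=h\bigl(H(i,j)\mid Z_{[t]+i},Z_{[t]+j}\bigr)&&(0\leq t\leq k),\\
 g_1(t)&=h\bigl(N_i\mid Z_{[t]},x_i\bigr)&&(a\leq t\leq a+k^2),\\
 g_0(t)&=h\bigl(Z_B\mid x_{[t]}\bigr)&&(b\leq t\leq b+2k^5).
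\end{align*}
By exchangeability, these do not depend on $i$ and~$j$. Apply
Fact~\ref{fact:pigeon} first to $g_2\leq1$ to choose $a\leq k$, then to
$g_1\leq a\leq k$ to choose $b\leq2k^2$, and then to
$g_0\leq\binom b2\leq2k^4$ to choose $c$, in such a way that each of
\begin{equation}\label{eq:drops}
 g_2(a)-g_2(a+M-2),\qquad g_1(b)-g_1(b+M-1),\qquad g_0(c)-g_0(c+M)
\end{equation}
is at most~$1/L$. All the sets $[t]$ above are disjoint from $T$, since
$2k^2+2k^5\leq s-M$.

\smallskip\noindent\emph{The graph $G$.}
We generate $G$ in three steps.
\begin{enumerate}
\item[(0)] Draw $Z'_B$ from the distribution of $Z_B$, and let $Z'_A$ be its
restriction to~$A$.
\item[(1)] Independently for each $v\in V$, draw $S_v\subseteq A$ from the
distribution of $N_i$ given that $(Z_B,x_i)$ takes the value $(Z'_B,v)$.
\item[(2)] Independently for each unordered pair of distinct $u,v\in V$, draw
$G(u,v)$ from the distribution of $H(i,j)$ given that $(Z_A,x_i,N_i,x_j,N_j)$
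takes the value $(Z'_A,u,S_u,v,S_v)$.
\end{enumerate}
If a conditioning event has probability zero, we take $S_v=\emptyset$ or
$G(u,v)=0$. By exchangeability, these rules do not depend on $i$ and $j$, and
the rule in step~(2) is symmetric in $u$ and~$v$.

Let $y\in V^T$ be uniform and independent of the above. Run steps (1) and~(2) on
$T$ in place of $V$, with $i$ playing the role of the vertex $y_i$, and with
independent draws even if entries of $y$ coincide. This produces sets
$N'_T=(N'_i)_{i\in T}$ and a graph $H'$ on~$T$. Given any $y$ with distinct
entries, $H'$ and $G[y]$ have the same distribution. The entries fail to be
distinct with probability at most $\binom M2/|V|\leq\eta/2$. It therefore
suffices to prove the last of the following three bounds, where
$N_T=(N_i)_{i\in T}$:
\begin{align}
 \dtv\bigl((Z_B,x_T),\,(Z'_B,y)\bigr)&\leq\eta/6,\label{eq:0}\\
 \dtv\bigl((Z_A,x_T,N_T),\,(Z'_A,y,N'_T)\bigr)&\leq2\eta/6,\label{eq:1}\\
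 \dtv\bigl((x_T,H[T]),\,(y,H')\bigr)&\leq3\eta/6.\label{eq:2}
\end{align}

\smallskip\noindent\emph{The three bounds.}
Each takes one application of Lemma~\ref{lem:redraw} with $\theta=1/L$ and
$m\leq M^2/2$, so that $\sqrt{m\theta/2}\leq\eta/6$. Each time, we verify the
hypothesis from~\eqref{eq:drops}, using exchangeability to move elements of $T$
to the positions just after $C$, $B$ or~$A$.

For~\eqref{eq:0}, take $W=x_{C\cup T}$ and redraw the single variable $Z_B$
given~$x_C$. The two entropies in the hypothesis are $g_0(c)$ and $g_0(c+M)$.
The redrawn variable is distributed as $Z_B$, and it is independent of $x_T$
because $x_C$ is. This gives~\eqref{eq:0}.

For~\eqref{eq:1}, take $W=(Z_B,x_T)$ and redraw each $N_i$ given $(Z_B,x_i)$.
The first entropy is $g_1(b)$. With $U=(B\cup T)\setminus\{i\}$, the pair
$(Z_U,x_i)$ determines $W$ and all $N_j$ with $j\neq i$, so the second entropy
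is at least
\[
 h(N_i\mid Z_U,x_i)=g_1(b+M-1).
\]
Hence step~(1), run on the input $(Z_B,x_T)$, reproduces $(Z_A,x_T,N_T)$ up to
total variation distance~$\eta/6$. By~\eqref{eq:0}, running it on $(Z'_B,y)$
instead costs at most a further~$\eta/6$.

For~\eqref{eq:2}, take $W=(Z_A,x_T,N_T)$ and redraw each of the $\binom M2$
variables $H(i,j)$ given $(Z_{A+i},Z_{A+j})$. The first entropy is $g_2(a)$.
With $U=(A\cup T)\setminus\{i,j\}$, the pair $(Z_{U+i},Z_{U+j})$ determines $W$
and the value of $H$ on every other pair in $T$, so the second entropy is at
least
\[
 h\bigl(H(i,j)\mid Z_{U+i},Z_{U+j}\bigr)=g_2(a+M-2).
\]
Hence step~(2), run on the input $(Z_A,x_T,N_T)$, reproduces $(x_T,H[T])$ up to
total variation distance~$\eta/6$. By~\eqref{eq:1}, running it on
$(Z'_A,y,N'_T)$ instead costs at most a further~$2\eta/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\cF$ has no member on at most $M$ vertices, then Lemma~\ref{lem:removal}
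gives $\dP(\Gamma)<\eps/2$ for all $\Gamma$ with at least $n_0$ vertices, and we
may always answer~$0$. Otherwise, take $\eta$ and $s$
from~\eqref{eq:parameters}. By Lemma~\ref{lem:eps} we have
$\eta\geq\delta^2/(8M^2)$, so $s=O(M^{35}\delta^{-20})$. Let $\Gamma$ have at
least $\max\{n_0,s^3\}\geq M^2/\eta$ vertices. Its repaired sample is
exchangeable, and hence $(M,\eta)$-liftable by Theorem~\ref{thm:lift}.
Theorem~\ref{thm:estimate} now shows that $\dP(\Gamma[X])$ is the required
estimate.
\end{proof}

\end{document}
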